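\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
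\newcommand{\D}{\mathbf{D}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\qb}{\bar q}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A poroelastic plate as a moving boundary]{A Fully Averaged Poroelastic Kirchhoff Plate as the Moving Boundary of a Navier--Stokes Fluid: Well-Posedness without Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple the fully averaged poroelastic Kirchhoff plate to the incompressible Navier--Stokes equations across the moving plate, in two and three dimensions. We solve this free boundary problem without structural damping, added pressure diffusion or smoothing of the geometry.
For all data of finite energy we construct a Leray--Hopf solution, which exists until the plate touches the opposite wall.
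In three dimensions we show that a scale-critical Besov norm of the plate stays finite along every such solution, if it is finite initially, so that the interface remains $C^1$.
For smoother data of any size there is a strong solution, and it is unique among weak solutions. In two dimensions it exists until contact. In three dimensions it can end before contact only if the velocity leaves every Ladyzhenskaya--Prodi--Serrin class. No assumption on the regularity of the interface is needed.
Outside a discrete set of resonant parameters, small strong solutions are global and decay exponentially.
Finally, contact does occur in finite time for some data, although the fluid sticks to the wall.
\end{abstract}

\maketitle

\section{Introduction}

Thin porous walls that bend under a flow and let fluid seep through them occur in filters, vascular grafts and bioartificial organs. Brandt, \v{C}ani\'c, Scharf and Tamba\v{c}a \cite{BCST} recently described such a wall by a \emph{fully averaged} poroelastic Kirchhoff plate, in which the displacement and the pore pressure both live on the middle surface. They coupled this plate to the Stokes equations across a fixed interface and constructed weak solutions. To obtain strong solutions, they added Kelvin--Voigt damping to the plate and tangential diffusion to the pressure. As the next step, they ask for a nonlinear coupling with the Navier--Stokes equations, and for its well-posedness in both the weak and the strong sense.

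In this work we answer that question, and we use neither regularization. The model is stated in Section~\ref{sec:model}. We show that, up to contact of the plate with the wall, it obeys the classical theorems for the Navier--Stokes equations in a fixed domain.

In Section~\ref{sec:weak} we construct weak solutions for all data of finite energy. In three dimensions the energy controls the interface only in $H^2$, so the fluid domain need not be Lipschitz. We prove that Korn's inequality nevertheless holds in $L^2$, with a constant that depends only on the energy.

Section~\ref{sec:C1} contains the central observation. The fluid pushes on the plate with its dynamic pressure $\frac12|u|^2$. For a Leray--Hopf solution in three dimensions, this load has exactly the regularity $L^1_t(B^0_{2,1})$ that an undamped plate needs in order to stay in $B^2_{2,1}\subset C^1$. The constant in this estimate depends on the slope of the interface, but only linearly, and the friction term enters through a commutator that the energy controls. Hence Gronwall's lemma applies to data of any size.

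In Section~\ref{sec:strong} we prove existence of strong solutions and weak--strong uniqueness. We derive higher-order estimates whose constants depend only on the norm controlled in Section~\ref{sec:C1}. They give regularity for large data in two dimensions, and the Ladyzhenskaya--Prodi--Serrin criterion in three. Section~\ref{sec:contact} shows that contact cannot be removed from these statements.

\section{Literature review}

The poroelastic plate was derived from Biot's equations by Marciniak-Czochra and Mikeli\'c \cite{MCM}. It was coupled to Stokes flow across a fixed interface in \cite{BCMW}, and in its fully averaged form in \cite{BCST}. Strong solutions for a Navier--Stokes fluid and a viscoelastic bulk Biot medium are studied in \cite{BHR}. For a moving poroelastic interface, the closest works are those of Kuan, \v{C}ani\'c and Muha \cite{KCM} in two dimensions and of Brandt, \v{C}ani\'c and Muha \cite{BCM} in three. They treat a bulk Biot medium bounded by a plate, and they construct weak solutions of a problem whose geometry is regularized by convolution. We take the form of our coupling conditions from them. We know of no earlier well-posedness result for a poroelastic plate that forms a moving boundary.

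Much more is known for impermeable structures. Weak solutions were constructed in \cite{CDEG,Gra}, and with Navier slip in \cite{MC,MR}. Strong solutions for large data in two dimensions are due to Grandmont and Hillairet \cite{GH} for damped beams, and to Schwarzacher and Su \cite{SSu} and Liu \cite{Liu} for undamped ones. Local strong solutions for undamped shells in three dimensions appear in \cite{BMSS2}. Weak--strong uniqueness was studied in \cite{SSr}. The Ladyzhenskaya--Prodi--Serrin criterion of \cite{BMSS1} concerns damped shells and assumes, in addition, that the displacement is bounded in $C^1$. For no-slip beams there is no contact \cite{GH,Liu}, whereas Tawri and Ward \cite{TW} obtained contact in two dimensions with Navier slip on both walls.

Several of our tools are borrowed. The Piola transform is used to compare solutions in \cite{SSr}, and its tangential derivatives are estimated in \cite{Liu}. The uniqueness argument follows Serrin \cite{Ser}, and the smoothing change of variables comes from water waves \cite{Lan,ABZ}. In three-dimensional interaction problems, Korn's inequality is usually used with a loss of integrability, see \cite{BCM}. That no loss occurs is implicit in the literature: Zygmund graphs bound John domains \cite{JK}, and John domains satisfy Korn's inequality \cite{ADM}. We give a direct proof with a uniform constant, by the method of Kondrat'ev and Oleinik \cite{KO}.

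\medskip
Our contributions are as follows.
\begin{itemize}
\item \textbf{Weak solutions} exist up to contact for all data of finite energy (Theorem~\ref{thm:weak}).
\item \textbf{The interface} of every weak solution keeps its critical Besov regularity, and hence stays $C^1$ (Theorem~\ref{thm:C1}).
\item \textbf{Strong solutions} exist and are unique among weak solutions. They end only by contact or, in three dimensions, by blow-up of the Serrin norms of the velocity (Theorem~\ref{thm:strong}).
\item \textbf{Contact} occurs in finite time when the plate is launched fast enough (Theorem~\ref{thm:contact}).
\end{itemize}

\section{The model problem}\label{sec:model}

Let $d\in\{2,3\}$ and $\Gamma=(\R/L\mathbb Z)^{d-1}$. Points of $\Gamma\times\R$ are written $(x,z)$. The rigid wall is $\{z=0\}$, and the plate at rest lies at height $R>0$. If $w$ is its vertical displacement, then the fluid occupies
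\[
\Omega_h=\{(x,z):0<z<h(x)\},\qquad h=R+w .
\]
We choose the units so that the fluid density, the mass of the plate per unit area and its bending rigidity all equal one.

\head{The fully averaged poroelastic plate.}
The state of the plate is $Y=(w,v,p,\qb)$. Here $v$ is the velocity, $p=[q]$ is the jump of the pore pressure, and $\qb$ is its average across the thickness. The upper face is drained, so the pore pressure on the lower face is $-p$. The equations of \cite{BCST} are
\begin{equation}\label{eq:plate0}
\begin{aligned}
&\del_tw=v,\qquad \del_tv+\Delta^2w+\gamma w+\alpha\Delta p=F_p,\\
&c_1\del_tp-\alpha\Delta v+\kappa(4p+6\qb)=-u_p^-,\qquad c_2\del_t\qb+\kappa(6p+12\qb)=0 .
\end{aligned}
\end{equation}
The constants $\alpha,\gamma,\kappa,c_1,c_2$ are positive and absorb the powers of the thickness. Further, $F_p$ is the load and $u_p^-$ is the flux into the lower face.

\head{The Navier--Stokes equations.}
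Let $\mu>0$, let $\D u$ be the symmetric gradient, and let $\sigma=2\mu\D u-\pi I$. Then
\begin{equation}\label{eq:NS}
\del_tu+(u\cdot\nabla)u=\dv\sigma,\quad \dv u=0\quad\text{in }\Omega_{h(t)},\qquad u=0\quad\text{on }\{z=0\}.
\end{equation}

\head{Coupling conditions.}
Put $N=(-\nabla w,1)$, $J=|N|$ and $\bn=N/J$. The value of $u$ ``on $\Gamma$'' means $u(x,h(x))$, and integrals over $\Gamma$ are taken with respect to $\rd x$. The kinematic conditions are conservation of mass and the Beavers--Joseph--Saffman law with $\beta\ge0$:
\[
u_p^-=u\cdot N-v,\qquad \sigma\bn\cdot\mathbf t=-\beta(u-ve_d)\cdot\mathbf t\quad\text{for all }\mathbf t\perp\bn .
\]
The dynamic conditions are continuity of the total pressure and balance of forces:
\[
-\sigma\bn\cdot\bn+\tfrac12|u|^2=-p,\qquad F_p=-\sigma N\cdot e_d .
\]

\head{The coupled problem.}
Set
\[
\cB=\beta J(I-\bn\otimes\bn),\qquad \ff=\cB(u-ve_d),\qquad g=-\tfrac12|u|^2+\ff\cdot e_d,\qquad \Lambda=1+\alpha\Delta .
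\]
The matrix $\cB$ is symmetric and nonnegative. It is a smooth and globally Lipschitz function of $\nabla w$. The problem consists of \eqref{eq:NS}, the initial values $(u_0,Y_0)$, and
\begin{align}
\sigma N&=(p+\tfrac12|u|^2)N-\ff\quad\text{on }\Gamma,\label{eq:traction}\\
\del_tY&=\cA Y+G,\qquad G=(0,\,g,\,-c_1^{-1}u\cdot N,\,0),\label{eq:plate}
\end{align}
where
\[
\cA Y=\Bigl(v,\ -(\Delta^2+\gamma)w-\Lambda p,\ \frac{\Lambda v-\kappa(4p+6\qb)}{c_1},\ -\frac{\kappa(6p+12\qb)}{c_2}\Bigr).
\]
Its linearization at rest is the unregularized system of \cite{BCST} with $q^+=0$. For statements on decay, and only there, we assume the nonresonance condition
\begin{equation}\label{eq:NR}
\alpha|k|^2\ne1\quad\text{for all }k\in(2\pi/L)\mathbb Z^{d-1}.\tag{NR}
\end{equation}
It makes $\Lambda^{-1}\colon L^2(\Gamma)\to H^2(\Gamma)$ bounded.

\head{Notation.}
We write $\|\cdot\|_q$ for $L^q$ norms, $\|\cdot\|=\|\cdot\|_2$, and $\langle\cdot\rangle$ for the mean over $\Gamma$. Let $\Delta_j$, $j\ge0$, be smooth Littlewood--Paley blocks on $\Gamma$, let $S_l=\sum_{j\le l}\Delta_j$, and let $\bP_n$ be the projection onto the frequencies $|k|\le n$. We put
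\[
B^i=\begin{cases}H^i(\Gamma),&d=2,\\ B^i_{2,1}(\Gamma),&d=3,\end{cases}\qquad \cY^i=B^{i+2}\times B^i\times B^i\times B^i,
\]
where $\|f\|_{B^i_{2,1}}=\sum_j2^{ij}\|\Delta_jf\|$. For $d=3$ we have $H^{i+\eps}\subset B^i\subset H^i$, and in both dimensions $B^2\subset C^1$. The facts we need about these spaces are in Appendix~\ref{app}. The energy space of the plate is $\cX=H^2\times(L^2)^3$, with
\[
\|Y\|_\cX^2=\|\Delta w\|^2+\gamma\|w\|^2+\|v\|^2+c_1\|p\|^2+c_2\|\qb\|^2 .
\]
For $d=2$ it coincides with $\cY^0$. For the fluid,
\[
\cV(h)=\{u\in H^1(\Omega_h)^d:\dv u=0,\ u|_{z=0}=0\},
\]
and $\cH(h)$ is the closure of $\cV(h)$ in $L^2$. Elements of $\cV(h)$ are extended by zero to $z<0$. We denote by $\cT$ the smooth solenoidal fields on $\Gamma\times[0,\infty)$ that vanish at $z=0$.

\section{Weak solutions}\label{sec:weak}

\subsection{Formal energy estimate and weak formulation}

The energy and the dissipation are
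\[
\cE=\tfrac12\|u\|^2+\tfrac12\|Y\|_\cX^2,\qquad \cD=2\mu\|\D u\|^2+\int_\Gamma\ff\cdot(u-ve_d)+\cD_p,
\]
where $\cD_p=\kappa\|p\|^2+12\kappa\|\qb+\frac12p\|^2=-(\cA Y,Y)_\cX$. The operator $\cA$ is a Fourier multiplier. It therefore generates a bounded $C_0$-semigroup on $\cX$ and on each $\cY^i$. Define
\[
b(u,\tilde u,\phi)=\int_{\Omega_h}(u\cdot\nabla)\tilde u\cdot\phi-(\phi\cdot\nabla)\tilde u\cdot u .
\]
This form is antisymmetric in $(u,\phi)$. Its second term accounts for $\frac12|u|^2N$ in \eqref{eq:traction}. Testing \eqref{eq:NS} with a solenoidal field $\phi$ that vanishes at the wall gives
\begin{equation}\label{eq:var}
(\del_tu,\phi)+b(u,u,\phi)+2\mu(\D u,\D\phi)+\int_\Gamma(\ff-pN)\cdot\phi=0 .
\end{equation}
Take $\phi=u$ and test \eqref{eq:plate} with $Y$. This gives
\begin{align}
\tfrac12\tfrac{\rd}{\rd t}\|u\|^2+2\mu\|\D u\|^2&=\int_\Gamma\tfrac12v|u|^2+(pN-\ff)\cdot u,\notag\\
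\tfrac12\tfrac{\rd}{\rd t}\|Y\|_\cX^2+\cD_p&=\int_\Gamma gv-p\,u\cdot N .\label{eq:plateenergy}
\end{align}
The sum of these identities is $\cE'+\cD=0$.

\begin{defn}\label{def:weak}
Let $Y_0\in\cX$, $h_0=R+w_0>0$ and $u_0\in\cH(h_0)$. A pair $(u,Y)$ is a \emph{weak solution} on $[0,T)$ if the following hold.
\begin{enumerate}
\item $Y\in L^\infty(0,T;\cX)$, and $h$ is continuous and positive on $[0,T)\times\Gamma$. Further, $u(t)\in\cV(h(t))$ for a.e.\ $t$, $\|u\|\in L^\infty(0,T)$ and $\|\nabla u\|\in L^2(0,T)$.
\item Equation \eqref{eq:plate} holds in the sense of distributions, with initial value $Y_0$.
\item For all $\phi\in C_c^1([0,T);\cT)$,
\begin{equation}\label{eq:weak}
\int_0^T\Bigl[-(u,\del_t\phi)+b(u,u,\phi)+2\mu(\D u,\D\phi)+\int_\Gamma(\ff-pN-vu)\cdot\phi\Bigr]=(u_0,\phi(0)).
\end{equation}
\item $\cE(t)+\int_0^t\cD\le\cE(0)$ for a.e.\ $t$.
\end{enumerate}
\end{defn}

The trace on $\Gamma$ is defined along vertical segments. For $u\in\cV(h)$ and $0\le h-\tilde h\le\eta$, integration along these segments gives
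\begin{equation}\label{eq:vertical}
\|u\|+\|u\|_{L^2(\Gamma)}\le C(\max h)\|\del_zu\|,\qquad \|u(\cdot,h)-u(\cdot,\tilde h)\|_{L^2(\Gamma)}\le\eta^{1/2}\|\del_zu\| .
\end{equation}

\begin{lem}[Korn's inequality]\label{lem:korn}
If $h>0$ and $\|h\|_{H^2}\le M$, then $\|u\|_{H^1(\Omega_h)}\le C(M)\|\D u\|$ for all $u\in H^1(\Omega_h)^d$ that vanish at $z=0$.
\end{lem}

\begin{proof}
Extend $u$ by zero to $O=\{z<h(x)\}$. Let $Q=\operatorname{diag}(1,\dots,1,\lambda)$. Replacing $u$ by $Qu(x,\lambda z)$ replaces $\nabla u$ by $Q\nabla u\,Q$, $\D u$ by $Q\,\D u\,Q$, and $h$ by $h/\lambda$. We may therefore assume that $\|\Delta h\|\le\eps$, with $\eps$ as small as we wish.

For $s>0$ put $\varrho(x,s)=e^{s^2\Delta}h(x)-s$. Since $d-1\le2$, every $f$ of mean zero satisfies $\|\nabla^ie^{s^2\Delta}f\|_\infty\le C_is^{-1-i}\|f\|$. Hence
\[
|\del_s\varrho+1|\le C\eps,\qquad |\nabla^2_{x,s}\varrho|\le C\eps/s .
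\]
So $z=\varrho(x,s)$ defines a smooth function $s(x,z)\approx h(x)-z$ on $O$, with $|\nabla s|\ge\frac12$. Differentiating twice gives $s|\nabla^2s|\le C\eps|\nabla s|^2$. For small $\eps$, the field $X=s\nabla s/|\nabla s|^2$ therefore satisfies $\dv X\ge\frac12$ and $|\nabla|X||\le2$.

Let $\chi=\chi(s)$ be cutoffs with compact support in $(0,\infty)$ that increase to $1$ and satisfy $|s\chi'|\le C$. Then $|X||\nabla\chi|\le C$. Let $f\in L^2(O)$ be harmonic. Integrating $\chi f^2\dv X$ by parts gives the first of the inequalities
\begin{equation}\label{eq:hardy}
\|f\|\le4\,\bigl\||X|\nabla f\bigr\|,\qquad \bigl\||X|\nabla f\bigr\|\le C\|f\| .
\end{equation}
The second is Caccioppoli's inequality with the weight $\chi|X|$.

Let $\nabla u_1$ be the $L^2$ projection of $\nabla u$ onto the closure of $\nabla C_c^\infty(O)^d$. For $\varphi\in C_c^\infty(O)^d$ we have $(\nabla u,\nabla\varphi)=2(\D u,\D\varphi)-(\dv u,\dv\varphi)$. Thus $\|\nabla u_1\|\le C\|\D u\|$. The field $u_2=u-u_1$ is harmonic, and $|\nabla^2u_2|\le C|\nabla\D u_2|$ pointwise. By \eqref{eq:hardy},
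\[
\|\nabla u_2\|\le C\bigl\||X|\nabla\D u_2\bigr\|\le C\|\D u_2\|\le C\|\D u\| .
\]
Together with \eqref{eq:vertical}, this proves the lemma.
\end{proof}

\subsection{Construction of approximate solutions}

Let $\cP_n\subset\cT$ consist of the fields that are polynomials of degree at most $n$ in $z$ and contain only frequencies $|k|\le n$ in $x$. These spaces are finite-dimensional and invariant under horizontal translations.

\begin{lem}\label{lem:dense}
For continuous $h>0$, the union $\cP=\bigcup_n\cP_n$ is dense in $\cV(h)$. Every test field in \eqref{eq:weak} is a limit, in $C^1$ on compact sets, of finite sums $\sum\chi_i(t)\phi_i$ with $\phi_i\in\cP$.
\end{lem}

\begin{proof}
Shift $u\in\cV(h)$ upwards and mollify. The result approximates $u$, is smooth and solenoidal near $\overline{\Omega_h}$, and vanishes near the wall. Such a field $\phi$ is determined by its horizontal part $\phi_\parallel$, through $\phi_d=-\int_0^z\dv_x\phi_\parallel$. Cutting off $\phi_\parallel$ above the graph therefore gives an element of $\cT$. Both claims now follow by polynomial approximation of $\del_z\phi_\parallel$ together with its derivatives.
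\end{proof}

We seek $u_n(t)\in\cP_n$ and $Y_n=\bP_nY_n$ such that \eqref{eq:var} holds on $\Omega_{h_n}$ for all $\phi\in\cP_n$, and
\begin{equation}\label{eq:plateN}
\del_tY_n=\cA Y_n+\bP_nG_n .
\end{equation}
Here $G_n$ is computed from $(u_n,Y_n)$. We take $Y_n(0)=\bP_nY_0$. By Lemma~\ref{lem:dense} we can choose $u_n(0)$ so that $\mathbf 1_{\Omega_{h_n(0)}}u_n(0)\to\mathbf 1_{\Omega_{h_0}}u_0$ in $L^2$.

A nonzero polynomial field cannot vanish on an open set. So the mass matrix is positive definite while $h_n>0$, and we have a system of ordinary differential equations. Its solution satisfies $\cE_n'+\cD_n=0$, by the computation above. It therefore exists up to the first time $T_n\le\infty$ at which $\min h_n=0$.

\begin{lem}\label{lem:lyap}
Assume \eqref{eq:NR}. Let $Y=\bP_nY$ solve \eqref{eq:plateN}, with $u(t)\in\cV(h(t))$, $\cE'+\cD=0$ and $\cE(0)\le E$. Then there are $c=c(E)>0$ and a function $\cL$ with
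\[
\tfrac12\cE\le\cL\le2\cE,\qquad \cL'+c(\cL+\cD)\le0 .
\]
Moreover, $e^{t\cA}$ is exponentially stable on $\cX$ and on each $\cY^i$.
\end{lem}

\begin{proof}
Let $\mathcal C=(v,w)-2c_1(p,\Lambda^{-1}v)$, so that $|\mathcal C|\le C\cE$. By \eqref{eq:plateN},
\begin{align*}
\mathcal C'={}&-\|v\|^2-\|\Delta w\|^2-\gamma\|w\|^2-(p,\Lambda w)+(g,w)\\
&+2\bigl(\kappa(4p+6\qb)+u\cdot N,\Lambda^{-1}v\bigr)+2c_1\bigl(\Lambda^{-1}p,(\Delta^2+\gamma)w+\Lambda p-g\bigr).
\end{align*}
The functions $w$, $\Lambda^{-1}v$ and $\Lambda^{-1}p$ are bounded in $H^2\subset L^\infty$ by $C\cE^{1/2}$. Since $|\ff|^2=\beta J\,\ff\cdot(u-ve_d)$, we have
\begin{equation}\label{eq:fL1}
\|\ff\|_1^2\le\beta\|J\|_1\,\cD .
\end{equation}
With \eqref{eq:vertical} and Lemma~\ref{lem:korn}, this gives $\|g\|_1+\|u\cdot N\|_1\le C(\cD^{1/2}+\cD)$. Also $\|u\|^2+\|p\|^2+\|\qb\|^2\le C\cD$. Hence $\mathcal C'\le-\cE+C\cD$, and we take $\cL=\cE+\eps\mathcal C$ with $\eps$ small.

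Without the fluid, and with $G=0$, the same computation shows that $e^{t\cA}$ is exponentially stable on $\cX$. The claim for $\cY^i$ follows because $e^{t\cA}$ commutes with $\Delta_j$.
\end{proof}

\subsection{Proof of existence of weak solutions}

Let
\[
\cE_c=\inf\{\tfrac12\|\Delta w\|^2+\tfrac\gamma2\|w\|^2:\min w\le-R\}>0 .
\]

\begin{thm}[\textbf{Existence of weak solutions}]\label{thm:weak}
Let $Y_0\in\cX$, $h_0>0$ and $u_0\in\cH(h_0)$. There is a weak solution on an interval $[0,T_c)$, $T_c>0$, such that either $T_c=\infty$ or $\min h(t)\to0$ as $t\to T_c$. If $\cE(0)<\cE_c$, then $T_c=\infty$. Under \eqref{eq:NR}, this solution satisfies $\cE(t)\le4e^{-ct}\cE(0)$ for a.e.\ $t<T_c$, where $c>0$ depends on the data only through a bound for $\cE(0)$.
\end{thm}

\begin{proof}
\emph{Step 1: The domains.} Continue $h_n$ as a constant in time after $T_n$. The $h_n$ are bounded in $L^\infty(H^2)\cap W^{1,\infty}(L^2)$. A subsequence therefore converges to some $h$ in $C([0,T];H^s)$, for all $s<2$ and $T<\infty$. In particular it converges uniformly, and $\nabla h_n$ converges in $C([0,T];L^2)$. Let $T_c$ be the first time at which $\min h=0$, and fix $T<T_c$. Then $T_n>T$ for large $n$.

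Extend $u_n$ and $\nabla u_n$ by zero outside $\Omega_{h_n}$. By the energy identity and Lemma~\ref{lem:korn}, we may assume that $Y_n\to Y$ weakly* in $L^\infty(\cX)$, $u_n\to u$ weakly* in $L^\infty(L^2)$, and $\nabla u_n\to\nabla u$ weakly in $L^2(L^2)$. Here $u(t)\in\cV(h(t))$ for a.e.\ $t$.

\emph{Step 2: Strong convergence of the velocity.} Fix $\phi\in\cP$. By \eqref{eq:var} and \eqref{eq:vertical}, the derivative of $(u_n(t),\phi)$ is bounded by $C_\phi(1+\|\nabla u_n\|)$, hence in $L^2(0,T)$. By Arzel\`a--Ascoli, for a.e.\ $t$ we have $(u_n(t),\phi)\to(u(t),\phi)$ for all $\phi\in\cP$.

Fix such a $t$ with $u(t)\in\cV(h(t))$, and consider a subsequence along which $\|\nabla u_n(t)\|\le\lambda$. The $L^2$ norm of $u_n(t)$ on a layer of vertical width $\eta$ is at most $C\lambda\eta^{1/2}$. By Rellich's theorem on smooth subdomains, this subsequence is precompact in $L^2$. Its limit points lie in $\cV(h(t))$, and they equal $u(t)$ by Lemma~\ref{lem:dense}. Therefore
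\[
\|u_n(t)-u(t)\|\,\mathbf 1_{\{\|\nabla u_n(t)\|\le\lambda\}}\to0\quad\text{for a.e.\ }t .
\]
The set of times with $\|\nabla u_n\|>\lambda$ has measure at most $C\lambda^{-2}$. By dominated convergence, $u_n\to u$ in $L^2(L^2)$.

By \eqref{eq:vertical}, once $\|h_n-h\|_\infty\le\eta$, the trace of $u_n$ differs from the average $\eta^{-1}\int_{h-2\eta}^{h-\eta}u_n\,\rd z$ by at most $C\eta^{1/2}$ in $L^2((0,T)\times\Gamma)$. The same holds for $u$. So the traces converge strongly in this space.

\emph{Step 3: The limit.} The functions $N_n$, $\cB_n$ and $\cB_n^{1/2}$ converge in $C([0,T];L^2)$. Each nonlinear term in \eqref{eq:plate} and \eqref{eq:weak} is thus a product of a strongly and a weakly convergent sequence in $L^2$. We pass to the limit, first for $\phi=\chi(t)\phi_i$ with $\phi_i\in\cP$, and then for all test fields by Lemma~\ref{lem:dense}. The energy inequality follows by weak lower semicontinuity. So does the decay estimate, from Lemma~\ref{lem:lyap}. If $T_c<\infty$, then the energy inequality gives $\cE_c\le\cE(0)$.
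\end{proof}

\begin{rem}
Condition \eqref{eq:NR} cannot be dropped from the decay statement. If $\alpha|k|^2=1$ and $\beta=0$, then $w=\eps\cos(k\cdot x)\cos(t\sqrt{|k|^4+\gamma})$, with $u,\pi,p,\qb=0$, is a periodic solution of the nonlinear problem.
\end{rem}

\section{Regularity of the interface}\label{sec:C1}

We do not know in advance that the interface of a weak solution is Lipschitz. The following lemma therefore estimates the low frequencies of the load by the slope of the low frequencies of $h$.

\begin{lem}\label{lem:trace}
Let $d=3$, $h>0$, $\|h\|_{H^2}\le M$ and $u\in\cV(h)$, and let $f$ be the trace of $u$ on $\Gamma$. There is $C=C(M)$ such that, for every $l\ge0$,
\[
\|f\|_{H^{1/4}}\le C\|\nabla u\|,\qquad \sum_{j\le l}\bigl\|\Delta_j|f|^2\bigr\|\le C(1+\|\nabla S_lh\|_\infty)\|\nabla u\|^2 .
\]
\end{lem}

\begin{proof}
Bernstein's inequality gives $\|h-S_lh\|_\infty\le C_02^{-l}$. Put $h_l=S_lh-2C_02^{-l}$, $f_l=u(\cdot,h_l)$ and $L_l=1+\|\nabla S_lh\|_\infty$. Then $0<h-h_l\le3C_02^{-l}$, and \eqref{eq:vertical} yields
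\begin{equation}\label{eq:fl1}
\|f-f_l\|\le C2^{-l/2}\|\nabla u\| .
\end{equation}
For $s>0$ let $\tilde u(x,s)=u(x,h_l(x)-s)$. Only the horizontal derivatives of $\tilde u$ involve the slope. Hence
\begin{equation}\label{eq:fl2}
\|f_l\|_{H^{1/2}}^2=-2\int_0^\infty\bigl(\del_s\tilde u,(1-\Delta)^{1/2}\tilde u\bigr)\,\rd s\le CL_l\|\nabla u\|^2 .
\end{equation}
Since $L_l\le C(1+l)^{1/2}$, these estimates give $\|\Delta_lf\|\le C2^{-l/2}(1+l)^{1/4}\|\nabla u\|$. This proves the first claim.

For the second, write $|f|^2=|f_l|^2+2f_l\cdot(f-f_l)+|f-f_l|^2$. Apply \eqref{eq:prod} to the first term. Apply Bernstein's inequality from $L^{4/3}$ and from $L^1$ to the other two. This gives
\[
\sum_{j\le l}\bigl\|\Delta_j|f|^2\bigr\|\ls\|f_l\|_{H^{1/2}}^2+2^{l/2}\|f_l\|_4\|f-f_l\|+2^l\|f-f_l\|^2 .
\]
Now use $H^{1/2}\subset L^4$, \eqref{eq:fl1} and \eqref{eq:fl2}.
\end{proof}

\begin{thm}[\textbf{The interface stays $C^1$}]\label{thm:C1}
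Let $(u,Y)$ be any weak solution on $[0,T)$ with $Y_0\in\cY^0$. Then $Y\in C([0,T);\cY^0)$, $G\in L^1_{\rm loc}([0,T);\cY^0)$, and
\[
\|h(t)\|_{C^1}+\|Y(t)\|_{\cY^0}\le C\bigl(1+t+\|Y_0\|_{\cY^0}\bigr),\qquad 0\le t<T .
\]
The constant depends only on the coefficients and on a bound for $\cE(0)$. In particular, it does not depend on the distance to the wall.
\end{thm}

\begin{proof}
By the energy inequality and Lemma~\ref{lem:korn}, $\int_0^T\|\nabla u\|^2\le C$. If $d=2$, the energy bounds $Y$ in $\cY^0$ and $h$ in $C^1$. The trace of $u$ then lies in $L^2(H^{1/2})\subset L^2(L^4)$, so $G\in L^1_{\rm loc}(\cY^0)$. Continuity follows from Duhamel's formula.

Let $d=3$. Write
\[
g=g_0-\theta v,\qquad g_0=-\tfrac12|u|^2+\cB e_3\cdot u,\qquad \theta=\cB e_3\cdot e_3\ge0 .
\]
The functions $N$, $\cB$ and $\theta$ are Lipschitz functions of $\nabla w$, so the energy bounds them in $H^1(\Gamma)$. Every Fourier coefficient of $Y$ is absolutely continuous in time. We may therefore apply $\Delta_j$ to \eqref{eq:plate} and test with $\Delta_jY$. The term $-\int\theta|\Delta_jv|^2$ has a good sign. Thus $y_j=\|\Delta_jY\|_\cX$ satisfies
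\[
y_j(t)\le y_j(0)+C\int_0^t\|\Delta_jg_0\|+\|\Delta_j(u\cdot N)\|+\|[\Delta_j,\theta]v\| .
\]
Sum over $j\le l$, and let $\Sigma_l=\sum_{j\le l}y_j$. By \eqref{eq:prod} with $s=\frac14$ and Lemma~\ref{lem:trace},
\[
\|u\cdot N\|_{B^0}+\|\cB e_3\cdot u\|_{B^0}\le C\|\nabla u\| .
\]
By Lemma~\ref{lem:comm}, the commutators sum to at most $C\|\theta\|_{H^1}\|v\|\le C$. Finally, $\|\nabla S_lh\|_\infty\le C\Sigma_l$ by Bernstein's inequality. Lemma~\ref{lem:trace} now gives
\[
\Sigma_l(t)\le C\|Y_0\|_{\cY^0}+C\int_0^t\bigl(1+(1+\Sigma_l)\|\nabla u\|^2\bigr).
\]
Since $\Sigma_l$ is bounded for each fixed $l$, Gronwall's lemma applies. Letting $l\to\infty$ proves the estimate.

It follows that $\theta$ is locally bounded in $B^1$, so $\theta v$ is locally bounded in $B^0$. Lemma~\ref{lem:trace} with $l\to\infty$ gives $|u|^2\in L^1_{\rm loc}(B^0)$. Hence $G\in L^1_{\rm loc}(\cY^0)$, and $Y$ is continuous by Duhamel's formula.
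\end{proof}

\section{Strong solutions}\label{sec:strong}

\begin{defn}
A weak solution on $[0,T)$ is \emph{strong} if $Y\in C([0,T);\cY^1)$ and
\[
\|u\|_{H^1(\Omega_h)}\in L^\infty_{\rm loc}([0,T)),\qquad \|u\|_{H^2(\Omega_h)},\ \|\del_tu\|\in L^2_{\rm loc}([0,T)).
\]
\end{defn}

For a strong solution, Lemma~\ref{lem:ell} below provides a pressure $\pi\in L^2_{\rm loc}(H^1)$ with which \eqref{eq:NS} and \eqref{eq:traction} hold almost everywhere.

\head{Outline of the proof strategy.}

\textbf{Step 1.} We move the problem to a fixed domain. The coefficients then depend smoothly on $Y$ in the norm of $\cY^0$.

\textbf{Step 2.} We compare a weak and a strong solution. The fluids are compared in energy and the plates in $\cY^0$.

\textbf{Step 3.} We estimate the horizontal derivatives and the time derivative of Galerkin approximations. Every higher derivative of a coefficient is reduced to a horizontal translation, so the estimates are linear in the higher norm of the plate.

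\textbf{Step 4.} We recover the vertical derivatives from the equation, and we continue the solution with the help of Theorem~\ref{thm:C1}.

\subsection{Transformation to a fixed domain}

Let $\Omega=\Gamma\times(0,1)$, with coordinates $(x,y)$. Write $\cV$ and $\cH$ for the fluid spaces on $\Omega$. For $M\ge1$ consider the open convex set
\[
\cU_M=\{Y\in\cY^0:\|Y\|_{\cY^0}<M,\ \min h>1/M\}.
\]
In this section, the constants in $\ls$ may depend on $M$. Put
\[
(Ef)(x,y)=y\,e^{-\delta(1-y)|\nabla|}f(x),\qquad \rho=Eh,\qquad \Phi(x,y)=(x,\rho(x,y)).
\]
We have $\del_y\rho\ge\min h-C\delta\|w\|_{B^2}$. Fix $\delta=\delta(M)>0$ so that $\del_y\rho\ge1/(2M)$ on $\cU_M$. Then $\Phi$ maps $\Omega$ onto $\Omega_h$. Bernstein's inequality gives
\[
\|\nabla^iE\Delta_jf\|_{L^q(\Omega)}\ls2^{j(i+(d-1)(\frac12-\frac1q)-\frac1q)}\|\Delta_jf\|\qquad(2\le q\le\infty),
\]
and therefore
\begin{equation}\label{eq:ext}
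\|Ef\|_{W^{i,3}(\Omega)}\ls\|f\|_{B^i},\qquad \|Ef\|_{C^i(\overline\Omega)}\ls\|f\|_{B^{i+1}} .
\end{equation}
The elements of the Banach algebra $\cM=W^{1,3}(\Omega)\cap C(\overline\Omega)$ are multipliers on $H^1(\Omega)$. Let $P=\nabla\Phi/\del_y\rho$. By \eqref{eq:ext}, $P$ and $P^{-1}$ are smooth functions of $Y\in\cU_M$ with values in $\cM$. Their traces at $y=1$ are smooth functions with values in $B^1$. All derivatives of these maps are bounded on $\cU_M$.

The Piola transform $u=\Pi U$ is defined by $u\circ\Phi=PU$. It maps $\cV$ onto $\cV(h)$ and $\cH$ onto $\cH(h)$, with uniform bounds, and $u\cdot N=U_d$ on $\Gamma$. By \eqref{eq:ext}, the regularity required of a strong solution is equivalent to $Y\in C(\cY^1)$ and $U\in H^1(\cH)\cap L^2(H^2)$, locally in time. In that case $U\in C(\cV)$.

Let $\xi=(Ev)\circ\Phi^{-1}e_d$ be the velocity of the domain. If $\Psi\in\cV$ is independent of time and $h$ is smooth, then $\phi=\Pi\Psi$ satisfies
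\begin{equation}\label{eq:lie}
\del_t\phi_i=\sum_j\del_j(\phi_j\xi_i-\xi_j\phi_i).
\end{equation}
For $u=\Pi U$ and $\phi=\Pi\Psi$ define
\begin{align*}
m(U,\Psi)&=(u,\phi),& a(U,\Psi)&=2\mu(\D u,\D\phi)+\int_\Gamma\cB u\cdot\phi,\\
\omega(U,\Psi)&=\int_\Gamma v\,u\cdot\phi,& k(U,\Psi)&=b(\xi,\phi,u)+\int_\Gamma v(\phi_d\,u\cdot N-u\cdot\phi),\\
\ell(\Psi)&=\int_\Gamma p\Psi_d+v\,\vartheta\cdot\Psi,& \vartheta&=P^\top\cB e_d .
\end{align*}
We abbreviate $b(\Pi U_1,\Pi U_2,\Pi U_3)$ by $b(U_1,U_2,U_3)$, and we regard $G$ as a function $G(Y,U)$.

Integrating \eqref{eq:lie} by parts shows that $k(\Psi,U)=(u,\del_t\phi)$. So along any curve $Y\in C([0,T];\cU_M)$ with $\del_tw=v$, the time derivative of the form $m$ is
\begin{equation}\label{eq:mdot}
\dot m(U,\Psi)=k(U,\Psi)+k(\Psi,U)+\omega(U,\Psi).
\end{equation}
For smooth $Y$ this is the transport theorem. In general it follows by approximating $Y$ by $S_jY$ and using the next lemma.

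\begin{lem}\label{lem:forms}
The forms above, and $G$, depend smoothly on $Y\in\cU_M$ and commute with horizontal translations. They and each of their derivatives with respect to $Y\in\cY^0$ satisfy
\begin{gather*}
|m(U,\Psi)|\ls\|U\|\|\Psi\|,\qquad |a(U,\Psi)|+|k(U,\Psi)|+|\omega(U,\Psi)|\ls\|U\|_\cV\|\Psi\|_\cV,\\
|\ell(\Psi)|\ls\|\Psi\|_{L^2(\Gamma)},\qquad |b(U_1,U_2,U_3)|\ls\bigl\||U_1||U_3|\bigr\|\,\|U_2\|_\cV .
\end{gather*}
The map $G(Y,\cdot)\colon\cV\to\cY^0$ is a polynomial of degree two. Its coefficients and their derivatives are bounded on $\cU_M$. The forms $m$ and $a$ are uniformly coercive on $\cH$ and $\cV$, respectively. If $v\in B^1$, then also
\begin{equation}\label{eq:kbetter}
|k(U,\Psi)|+|\dot m(U,\Psi)|\ls\|v\|_{B^1}\|U\|_\cV\|\Psi\| .
\end{equation}
\end{lem}

\begin{proof}
Pull all integrals back to $\Omega$. The bounds follow from the properties of $P$, from $\|Ev\|_3\ls\|v\|_{B^0}$, and from $H^1(\Omega)\subset L^6(\Omega)\cap L^4(\Gamma)$. For $G$, use the product rules of Appendix~\ref{app}. Coercivity is Lemma~\ref{lem:korn}. If $v\in B^1$, then $\|Ev\|_\cM\ls\|v\|_{B^1}$. So the right-hand side of \eqref{eq:lie} is bounded in $L^2$ by $C\|v\|_{B^1}\|\Psi\|_\cV$, and the time derivative of the matrix $(\del_y\rho)P^\top P$ of $m$ is bounded in $L^3$ by $C\|v\|_{B^1}$. This gives \eqref{eq:kbetter}.
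\end{proof}

For $U\in H^1(\cH)\cap L^2(H^2)$, equation \eqref{eq:var} becomes
\begin{equation}\label{eq:fixed}
m(U',\Psi)+(k+a)(U,\Psi)+b(U,U,\Psi)=\ell(\Psi)\qquad(\Psi\in\cV).
\end{equation}
Taking $\Psi=U$ shows that strong solutions satisfy the energy equality. The next lemma is the counterpart of \eqref{eq:fixed} for weak solutions.

\begin{lem}\label{lem:weakfixed}
Let $(u,Y)$ be a weak solution with $Y_0\in\cY^0$, and let $Y([0,T])\subset\cU_M$. For $\Psi\in H^1(0,T;\cH)\cap L^\infty(0,T;\cV)$ and a.e.\ $t<T$,
\begin{align}
m(U,\Psi)\big|_0^t&=\int_0^tm(U,\Psi')+(\dot m-k-a)(U,\Psi)-b(U,U,\Psi)+\ell(\Psi),\label{eq:W}\\
\tfrac12m(U,U)\big|_0^t&\le\int_0^t(\tfrac12\dot m-k-a)(U,U)+\ell(U).\label{eq:E}
\end{align}
\end{lem}

\begin{proof}
By Theorem~\ref{thm:C1}, $G\in L^1(\cX)$, so \eqref{eq:plateenergy} holds. Subtract it from the energy inequality. Since $(\frac12\dot m-k)(U,U)=\frac12\omega(U,U)$ by \eqref{eq:mdot}, this gives \eqref{eq:E}.

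For \eqref{eq:W}, first let $\Psi\in\cP$. Put $h_j=S_jh+\eta_j$, with constants $\eta_j\to0$ such that $h_j\ge h+2^{-j}$. Let $\Phi_j$, $\xi_j$ and $\phi_j=\Pi_j\Psi$ be built from $h_j$. After a cutoff as in Lemma~\ref{lem:dense}, $\chi(t)\phi_j$ is admissible in \eqref{eq:weak}. By \eqref{eq:lie},
\[
(u,\del_t\phi_j)_{\Omega_h}=b(\xi_j,u,\phi_j)+\int_\Gamma(\phi_j\cdot N)(\xi_j\cdot u)-(\xi_j\cdot N)(\phi_j\cdot u).
\]
We have $\Phi_j\to\Phi$ in $C^1\cap W^{2,3}$ and $S_jv\to v$ in $B^0$, uniformly in time. Hence $\phi_j\to\Pi\Psi$ in $H^1(\Omega_h)$ and $\xi_j\to\xi$ in $L^3(\Omega_h)$, boundedly in time. The trace of $\xi_j$ on the graph of $h$ is $(ES_jv)(x,y_j(x))e_d$, where $y_j\to1$ uniformly. It tends to $ve_d$ in $L^2(\Gamma)$, by the $L^2$ bound for the Poisson maximal function.

Thus $(u,\del_t\phi_j)\to k(\Psi,U)$ in $L^1(0,T)$. With \eqref{eq:mdot}, equation \eqref{eq:weak} gives \eqref{eq:W} for $\Psi\in\cP$. The general case follows by density and mollification in time, since $b(U,U,\cdot)\in L^{4/3}(\cV')$.
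\end{proof}

\subsection{Weak--strong uniqueness}

\begin{prop}\label{prop:ws}
Let $(u_1,Y_1)$ be a weak solution with $Y_1(0)\in\cY^0$, and let $(u_2,Y_2)$ be a strong solution. Suppose both are defined beyond $T$, and choose $M$ with $Y_i([0,T])\subset\cU_M$. Let $W=U_1-U_2$. There is $C$, depending on the two solutions, such that
\[
\operatorname*{ess\,sup}_{(0,T)}\bigl(\|W\|^2+\|Y_1-Y_2\|_{\cY^0}^2\bigr)+\int_0^T\|W\|_\cV^2\le C\bigl(\|W(0)\|^2+\|(Y_1-Y_2)(0)\|_{\cY^0}^2\bigr).
\]
\end{prop}

Such an $M$ exists by Theorem~\ref{thm:C1}.

\begin{proof}
Subscripts on the forms indicate $Y_1$ or $Y_2$. Take \eqref{eq:E} for $U_1$ and subtract \eqref{eq:W} with $\Psi=U_2$. Add the chain rule for $\frac12m_1(U_2,U_2)$, and add \eqref{eq:fixed} for $U_2$ tested with $W$. By antisymmetry,
\[
b_1(U_1,U_1,U_2)=-b_1(U_2,W,W)-b_1(U_2,U_2,W).
\]
We obtain, for a.e.\ $t$,
\[
\tfrac12m_1(W,W)\big|_0^t+\int_0^ta_1(W,W)\le\int_0^t\tfrac12\omega_1(W,W)-b_1(U_2,W,W)-I,
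\]
where
\[
I=(m_1-m_2)(U_2',W)+(k_1-k_2+a_1-a_2)(U_2,W)+(b_1-b_2)(U_2,U_2,W)-(\ell_1-\ell_2)(W).
\]
Recall that $U_2\in L^\infty(\cV)$. Lemma~\ref{lem:forms} gives
\[
|I|\ls\|Y_1-Y_2\|_{\cY^0}\bigl(\|U_2'\|\|W\|+\|W\|_\cV\bigr),\qquad |b_1(U_2,W,W)|\ls\|W\|^{1/2}\|W\|_\cV^{3/2}.
\]
Since $v_1\in C([0,T];L^2)$, we can split $v_1$ into a bounded part and a part that is uniformly small in $L^2$. Hence $|\omega_1(W,W)|\le\eps\|W\|_\cV^2+C_\eps\|W\|^2$.

For the plates, Duhamel's formula and Lemma~\ref{lem:forms} give $\|(Y_1-Y_2)(t)\|_{\cY^0}\le\zeta(t)$, where
\[
\zeta(t)=C\|(Y_1-Y_2)(0)\|_{\cY^0}+C\int_0^t(1+\|U_1\|_\cV)\|W\|_\cV+\|Y_1-Y_2\|_{\cY^0}.
\]
So $(\zeta^2)'\le\eps\|W\|_\cV^2+C_\eps(1+\|U_1\|_\cV^2)\zeta^2$. Add this to the fluid inequality and take $\eps$ small. Gronwall's lemma applies, with the integrable coefficient $1+\|U_1\|_\cV^2+\|U_2'\|$.
\end{proof}

\subsection{Higher-order estimates and local existence}

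Choose an equivalent norm on $\cY^1$ in which $\|e^{t\cA}\|\le e^{-c_0t}$. Here $c_0=0$ in general, and $c_0>0$ under \eqref{eq:NR} by Lemma~\ref{lem:lyap}. We use the quantities
\begin{gather*}
Z=\|Y\|_{\cY^1},\qquad A=\|U\|_\cV,\qquad A_1=A+\|\nabla_xU\|_\cV,\qquad A_t=\|U'\|,\\
\tau=(AA_1)^{1/2},\qquad K=\bigl\||U|\,(|\nabla u|\circ\Phi+|\nabla_xU|)\bigr\| .
\end{gather*}
The trace theorem on each plane $y=\mathrm{const}$ and \eqref{eq:interp} give
\begin{equation}\label{eq:agmon}
\|U\|_\infty\ls\sup_y\|U(\cdot,y)\|_{B^1}\ls\tau,\qquad K\ls\tau A .
\end{equation}
Since $|\ell(U)|\ls ZA$, we can fix $\eta=\eta(M)>0$ so small that
\[
\cF=Z^2+\sum_{i<d}m(\del_iU,\del_iU)+\eta\bigl(a(U,U)-2\ell(U)\bigr)\approx Z^2+A^2 .
\]

We now use a second Galerkin scheme. We seek $U_n(t)\in\cP_n$, restricted to $\Omega$, and $Y_n=\bP_nY_n$. They are required to satisfy \eqref{eq:fixed} for $\Psi\in\cP_n$, and \eqref{eq:plateN}. This is a system of ordinary differential equations while $Y_n\in\cU_M$, and again $\cE_n'+\cD_n=0$.

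\begin{lem}\label{lem:apriori}
Let $\cR=A+A^2+\|Y\|_{\cY^0}$. There is $c>0$ such that, for every $\eps>0$, the approximations satisfy
\begin{equation}\label{eq:main}
\cF'+c(A_1^2+A_t^2)+2c_0Z^2\le\eps Z^2+C_\eps\bigl(A^2+K^2+\cR\cF\bigr)
\end{equation}
while $Y_n\in\cU_M$. The constants do not depend on $n$.
\end{lem}

\begin{proof}
We drop the index $n$. Let $\del$ be a horizontal derivative. For a form such as $m$, write $\del m=\rd m[\del Y]$, where $\rd$ is the derivative with respect to $Y$. Then $\del m$ satisfies the bound of Lemma~\ref{lem:forms} with an extra factor $Z$.

\emph{Step 1: The plate.} The part of $G$ that is independent of $U$ is $-\theta v$, where $\theta=\beta|\nabla w|^2/J$ vanishes at $w=0$. The product rules and \eqref{eq:agmon} therefore give
\begin{equation}\label{eq:G1}
\|G\|_{\cY^1}\ls\tau+AA_1+Z\cR .
\end{equation}
By Duhamel's formula,
\begin{equation}\label{eq:Z}
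(Z^2)'+2c_0Z^2\ls Z(\tau+AA_1+Z\cR).
\end{equation}

\emph{Step 2: Horizontal derivatives.} The scheme is invariant under translations, so we may differentiate it. With $\Psi=\del U$ this gives
\begin{align*}
&m(\Psi',\Psi)+(k+a)(\Psi,\Psi)+b(\Psi,U,\Psi)+b(U,\Psi,\Psi)\\
&\qquad=(\del\ell)(\Psi)-(\del m)(U',\Psi)-(\del k+\del a)(U,\Psi)-(\del b)(U,U,\Psi).
\end{align*}
Here $b(\Psi,U,\Psi)=0$. We also have $\|\Psi\|\le A$, $\|\Psi\|_{L^2(\Gamma)}\ls\tau$ and $\||U||\Psi|\|\le K$. We estimate $k(\Psi,\Psi)$ and $\dot m(\Psi,\Psi)$ by \eqref{eq:kbetter}. The result is
\begin{equation}\label{eq:tang}
\tfrac{\rd}{\rd t}m(\del U,\del U)+c\|\del U\|_\cV^2\ls ZA(A_t+A_1+K)+KA_1+Z\tau .
\end{equation}

\emph{Step 3: The time derivative.} Test with $U'$, and use \eqref{eq:kbetter} and $|b(U,U,U')|\ls KA_t$. This gives
\[
\tfrac{\rd}{\rd t}\bigl(a(U,U)-2\ell(U)\bigr)+cA_t^2\ls(ZA+K)A_t+|\dot a(U,U)|+|\dot\ell(U)| .
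\]
The form $a$ depends only on $w$, so $\dot a=\rd a[v]$. We control $v$ only in $B^1$, whereas $\rd a$ acts on $B^2$. Write $v=\langle v\rangle+\sum_i\del_i\psi_i$ with $\|\psi_i\|_{B^2}\ls Z$. Invariance under translations gives
\[
\rd a[\del\psi](U,U)=-\rd^2a[\del w,\psi](U,U)-2\,\rd a[\psi](\del U,U).
\]
Therefore $|\dot a(U,U)|\ls Z^2A^2+ZAA_1$. Next,
\[
\dot\ell(U)=\int_\Gamma p'U_d+v'\,\vartheta\cdot U+v\,\vartheta'\cdot U .
\]
By \eqref{eq:plateN}, $\|p'\|_{H^{-1}}+\|v'\|_{H^{-1}}\ls Z+A+A^2$. Since $B^1$ is an algebra, $U_d$ and $\vartheta\cdot U$ are bounded in $H^1(\Gamma)$ by $C\tau$. Also $\|v\|_4+\|\vartheta'\|\ls Z$. Altogether,
\begin{equation}\label{eq:time}
\tfrac{\rd}{\rd t}\bigl(a(U,U)-2\ell(U)\bigr)+cA_t^2\ls(ZA+K)A_t+ZAA_1+Z^2\cR+(Z+A+A^2)\tau .
\end{equation}

\emph{Step 4.} Add \eqref{eq:Z}, \eqref{eq:tang} for each horizontal direction, and $\eta$ times \eqref{eq:time}. Add $cA^2$ to both sides. We have $Z\tau\le\eps Z^2+C_\eps AA_1$ and $\tau\le A_1$. Young's inequality absorbs every factor $A_1$ and $A_t$. Since $Z^2A^2+A^4\ls\cR\cF$, we arrive at \eqref{eq:main}.
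\end{proof}

\begin{lem}\label{lem:ell}
Let $Y\in\cU_M\cap\cY^1$, let $U,\nabla_xU\in\cV$, and let $F\in L^2(\Omega_h)$ and $\mathbf g\in H^{1/2}(\Gamma)$. Suppose that $u=\Pi U$ satisfies
\[
2\mu(\D u,\D\phi)=(F,\phi)+\int_\Gamma\mathbf g\cdot\phi\qquad(\phi\in\cV(h)).
\]
Then there is $\tilde\pi$ with $-\mu\Delta u+\nabla\tilde\pi=F$, $(2\mu\D u-\tilde\pi I)N=\mathbf g$ on $\Gamma$, and
\[
\|u\|_{H^2}+\|\tilde\pi\|_{H^1}\ls\Xi:=\|F\|+\|\mathbf g\|_{H^{1/2}}+A_1+ZA .
\]
\end{lem}

\begin{proof}
Let $a_0(U,\Psi)=2\mu(\D\Pi U,\D\Pi\Psi)$. This form satisfies the same bounds as $a$, also for fields that are not solenoidal. The divergence maps the $H^1(\Omega)$ fields that vanish at $y=0$ onto $L^2(\Omega)$. So there is $\hat\pi$ with $\|\hat\pi\|\ls\Xi$ such that, for all these fields $\Psi$,
\[
(\hat\pi,\dv\Psi)=a_0(U,\Psi)-(F,\Pi\Psi)-\int_\Gamma P^\top\mathbf g\cdot\Psi .
\]
Replace $\Psi$ by $\del\Psi$, where $\Psi=\bP_n\Psi$. Since $a_0(U,\del\Psi)=-a_0(\del U,\Psi)-(\del a_0)(U,\Psi)$, the right-hand side is at most $C\Xi\|\Psi\|_{H^1}$. Hence $\|\nabla_x\hat\pi\|\ls\Xi$. For $\hat u=PU$ we also have $\|\nabla_x\hat u\|_{H^1}\ls\Xi$.

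Let $\tilde\pi=\hat\pi\circ\Phi^{-1}$. The Stokes equations hold in $\Omega_h$, so $(u,\tilde\pi)\in H^2_{\rm loc}\times H^1_{\rm loc}$. In the new coordinates, the gradient is $(\nabla_x,0)+\nu\,\del_y$, where $\nu=(-\nabla_x\rho,1)/\del_y\rho$. The momentum equation and the $y$-derivative of the divergence constraint give
\[
\bigl|\mu|\nu|^2\del_y^2\hat u-\nu\,\del_y\hat\pi\bigr|+|\nu\cdot\del_y^2\hat u|\ls|F\circ\Phi|+|\nabla_x\nabla\hat u|+|\nabla_x\hat\pi|+|\nabla^2\rho||\nabla\hat u| .
\]
Taking the component along $\nu$ bounds $|\del_y\hat\pi|$, and then $|\del_y^2\hat u|$, by the same expression. Its $L^2$ norm is at most $C\Xi$, because $\|\nabla^2\rho\|_\infty\ls Z$ by \eqref{eq:ext}. The boundary condition follows by integration by parts.
\end{proof}

We apply this lemma to \eqref{eq:fixed}, with $F=-\del_tu-(u\cdot\nabla)u+\frac12\nabla|u|^2$ and $\mathbf g=pN-\ff$. Then $\pi=\tilde\pi-\frac12|u|^2$ is the pressure in \eqref{eq:NS} and \eqref{eq:traction}, and
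\begin{equation}\label{eq:H2}
\|u\|_{H^2}+\|\tilde\pi\|_{H^1}\ls A_t+A_1+K+Z(1+A).
\end{equation}

\begin{prop}\label{prop:local}
Let $Y_0\in\cU_{M/2}\cap\cY^1$ and $U_0\in\cV$. There is a strong solution on $[0,T_0]$ with $Y(t)\in\cU_M$, where $T_0>0$ depends only on $M$ and on a bound for $\cF(0)$. For suitable $c,C$ depending only on $M$, and with $\Theta(t)=C\int_0^t(1+A^2)$, it satisfies
\begin{equation}\label{eq:weighted}
e^{-\Theta(t)}\cF(t)+c\int_0^te^{-\Theta}(A_1^2+A_t^2)\le\cF(0)+C\int_0^te^{-\Theta}K^2\qquad(0\le t\le T_0).
\end{equation}
If moreover $Y_0\in\cY^2$ and $\nabla_x^2U_0\in L^2$, then $Y\in C([0,T_0];\cY^2)$ and $\nabla_x^2U(t)\in L^2$ for all $t\le T_0$.
\end{prop}

\begin{proof}
\emph{Step 1: Uniform bounds.} Take $Y_n(0)=\bP_nY_0$ and $U_n(0)\to U_0$ in $\cV$. By \eqref{eq:agmon},
\begin{equation}\label{eq:K}
K^2\le\eps A_1^2+C_\eps A^6 .
\end{equation}
So \eqref{eq:main} gives $\cF'+c(A_1^2+A_t^2)\le C(1+\cF)^3$. Further, $\|Y_n'\|_{\cY^{-1}}\ls1+\cF$. By interpolation, $\|Y_n(t)-Y_n(0)\|_{\cY^0}\le Ct^{1/2}$ while $\cF$ is bounded. This yields a time $T_0$ up to which $Y_n$ stays in a closed subset of $\cU_M$, $\cF$ is bounded, and $A_1$ and $A_t$ are bounded in $L^2$.

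\emph{Step 2: The limit.} Along a subsequence, $Y_n\to Y$ in $C(\cY^0)$, and $U_n\to U$ in $C(H^s)$ for $s<1$. Let $\Psi_n$ be the $\cV$-orthogonal projection of $U$ onto $\cP_n$, and test with $U_n-\Psi_n$. This field tends to zero in $L^2((0,T_0)\times\Omega)$ and in $L^2((0,T_0)\times\Gamma)$. By \eqref{eq:kbetter} and \eqref{eq:agmon}, all terms other than the one with $a$ tend to zero. Coercivity then gives $U_n\to U$ in $L^2(\cV)$, and hence in $L^4(\cV)$.

So the limit solves \eqref{eq:fixed} and \eqref{eq:plate}. By \eqref{eq:G1}, $G\in L^1(\cY^1)$, and therefore $Y\in C(\cY^1)$. By \eqref{eq:H2}, $u\in L^2(H^2)$. Thus $(u,Y)$ is a strong solution.

By \eqref{eq:main} with $\eps=1$, the approximations satisfy \eqref{eq:weighted}. By \eqref{eq:agmon}, $U_n\to U$ in $L^2(L^\infty)$, and $U\in L^4(L^\infty)$. Together with the convergence in $L^4(\cV)$ and the bound in $L^\infty(\cV)$, this gives $K_n\to K$ in $L^2(0,T_0)$. Moreover, $\Theta_n\to\Theta$ uniformly and $\cF_n(0)\to\cF(0)$. The left-hand side of \eqref{eq:weighted} is weakly lower semicontinuous, so \eqref{eq:weighted} holds in the limit.

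\emph{Step 3: Second horizontal derivatives.} By truncating the Fourier series of $U_0$ first, we can choose $U_n(0)$ so that $\nabla_x^2U_n(0)$ is also bounded in $L^2$. Drop the index $n$, and put
\[
Z_2=\|Y\|_{\cY^2},\qquad A_2=A_1+\|\nabla_x^2U\|_\cV,\qquad \cF_2=1+Z_2^2+\sum_{i<d}m(\del_i^2U,\del_i^2U),
\]
with a norm on $\cY^2$ in which $e^{t\cA}$ is contractive. The quantities $A$ and $Z$ are now bounded, so $A_1^2\ls A_2$. Then $Z_2'\ls\|G\|_{\cY^2}\ls1+Z_2+A_2$.

Differentiate the scheme twice and test with $\Psi=\del^2U$. By invariance under translations, the commutator terms of $m$ are
\[
2(\del m)(\del U',\Psi)+(\del^2m)(U',\Psi)=-2(\del m)(U',\del\Psi)-(\del^2m)(U',\Psi).
\]
They are bounded by $CA_t(A_2+\cF_2)$. The leading convective terms satisfy
\[
b(\Psi,U,\Psi)=0,\qquad |b(U,\Psi,\Psi)|\ls\tau\cF_2^{1/2}A_2,\qquad |b(\del U,\del U,\Psi)|\ls A_1^{3/2}A_2\ls A_2^{7/4}.
\]
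By Lemma~\ref{lem:forms}, all remaining terms other than the coercive ones are bounded by $C(\cF_2^{1/2}+A_1)A_2$. Therefore
\[
\cF_2'+cA_2^2\le C(1+A_1^2+A_t^2)\cF_2 .
\]
By Gronwall's lemma, $\cF_2$ is bounded and $A_2$ is bounded in $L^2$. These bounds pass to the limit. Then $G\in L^1(\cY^2)$, so $Y\in C(\cY^2)$.
\end{proof}

\subsection{Main result: strong well-posedness of the moving boundary problem}

\begin{thm}[\textbf{Strong well-posedness and exponential decay}]\label{thm:strong}
Let $d\in\{2,3\}$, $Y_0\in\cY^1$, $h_0>0$ and $u_0\in\cV(h_0)$.
\begin{enumerate}
\item[(a)] There is a unique maximal strong solution, on an interval $[0,T_s)$ with $T_s>0$. Every weak solution with the same data coincides with it on their common interval of existence.
\item[(b)] If $d=2$, then either $T_s=\infty$ or $\min h(t)\to0$ as $t\to T_s$. In particular, $T_s=\infty$ if $\cE(0)<\cE_c$.
\item[(c)] If $d=3$ and $T_s<\infty$, then either $\min h(t)\to0$ as $t\to T_s$, or
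\[
\int_0^{T_s}\|u\|_{L^s(\Omega_h)}^r\,\rd t=\infty\quad\text{whenever}\quad\frac2r+\frac3s=1,\ \ 3<s\le\infty .
\]
Consequently, a weak solution with these data that lies in one such class $L^r(L^s)$ is strong and unique.
\item[(d)] Under \eqref{eq:NR} there are $\eps_0,c,C>0$ such that, if $\|u_0\|_{H^1}+\|Y_0\|_{\cY^1}\le\eps_0$, then $T_s=\infty$ and
\[
\|u(t)\|_{H^1}+\|Y(t)\|_{\cY^1}\le Ce^{-ct}\bigl(\|u_0\|_{H^1}+\|Y_0\|_{\cY^1}\bigr).
\]
\item[(e)] If $Y_0\in\cY^2$ and $u_0\in H^2(\Omega_{h_0})$, then $Y\in C([0,T_s);\cY^2)$. In that case the plate equations \eqref{eq:plate0} also hold almost everywhere.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Propositions~\ref{prop:local} and~\ref{prop:ws}. For (e), note that $U_0\in H^2(\Omega)$ by \eqref{eq:ext}. On a compact subinterval of $[0,T_s)$ the function $\cF$ is bounded. Finitely many applications of Proposition~\ref{prop:local} therefore cover that subinterval.

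\emph{Proof of (b) and (c).} Suppose that $T_s<\infty$ and that $\min h$ does not tend to zero. The energy bound makes $h$ uniformly continuous, so $h$ is bounded away from zero. By Theorem~\ref{thm:C1} there is $M$ with $Y(t)\in\cU_{M/2}$ for all $t<T_s$. Suppose also that
\begin{equation}\label{eq:serrin}
\int_0^{T_s}\|u\|_s^r<\infty\quad\text{for some }r,s\text{ with }\frac2r+\frac ds=1,\ s>d .
\end{equation}
If $d=2$, this is automatic with $r=s=4$. Indeed, $\|u\|_4^4\ls\|u\|^2A^2$ by Ladyzhenskaya's inequality, and $\int_0^{T_s}A^2\ls\cE(0)$.

By uniqueness, we may apply \eqref{eq:weighted} on consecutive short intervals, and these inequalities add up to \eqref{eq:weighted} for all $t<T_s$. The energy bounds $\Theta(T_s)$. Hence
\begin{equation}\label{eq:int}
\cF(t)+\int_0^t(A_1^2+A_t^2)\le C\cF(0)+C\int_0^tK^2\qquad(t<T_s).
\end{equation}
The inequalities of H\"older and Gagliardo--Nirenberg give
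\[
K\ls\|u\|_s\,A^{1-d/s}\bigl(A_1+\|u\|_{H^2}\bigr)^{d/s}.
\]
Insert \eqref{eq:H2} and use Young's inequality. For every $\eps>0$ we get
\[
K^2\le\eps(A_1^2+A_t^2)+C_\eps\bigl(1+A^2+\|u\|_s^r\bigr)\cF .
\]
By \eqref{eq:int}, \eqref{eq:serrin} and Gronwall's lemma, $\cF$ is bounded on $[0,T_s)$. Proposition~\ref{prop:local} then continues the solution beyond $T_s$, which is a contradiction. This proves both alternatives. Contact requires $\cE(0)\ge\cE_c$, which completes (b). The last sentence of (c) follows from (a).

\emph{Proof of (d).} Fix $M$ with $0\in\cU_{M/2}$, and consider the Galerkin approximations. Now $c_0>0$. While $\cF\le1$, we have $\cR\ls\cF^{1/2}$. So \eqref{eq:main} with $\eps=c_0$ and \eqref{eq:K} give
\[
\cF'+c(\cF+A_1^2+A_t^2)\le C(A^2+\cF^{3/2}).
\]
The last term can be absorbed while $\cF$ is small. Lemma~\ref{lem:lyap} applies to these approximations, and $A^2\ls\cD$. For a large constant $C_1$, the function $\cF_*=\cF+C_1\cL\approx\cF$ therefore satisfies
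\[
\cF_*'+c(\cF_*+A_1^2+A_t^2)\le0
\]
while it is small. If $\eps_0$ is small, then $\cF_*$ stays small and $Y_n$ stays in $\cU_{M/2}$. So the approximations are global and decay exponentially. We pass to the limit on each bounded interval as in Proposition~\ref{prop:local}.
\end{proof}

\section{Contact in finite time}\label{sec:contact}

An impermeable no-slip beam never reaches the wall \cite{GH,Liu}. A poroelastic plate can reach it, because the fluid in the gap escapes through the plate.

\begin{thm}[\textbf{Contact}]\label{thm:contact}
Fix any data as in Theorem~\ref{thm:weak}, and replace $v_0$ by $v_0-\lambda$ with a constant $\lambda$. If $\lambda$ is large enough, then no weak solution exists beyond the time $t_\lambda=2\langle h_0\rangle/\lambda$. Hence the solution of Theorem~\ref{thm:weak} touches the wall at a time $T_c\le t_\lambda$. If $d=2$ and the data are as in Theorem~\ref{thm:strong}, then the strong solution does so as well.
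\end{thm}

\begin{proof}
Suppose that a weak solution exists beyond $t_\lambda$. The constants below do not depend on $\lambda\ge1$. We have $\cE(0)\le C\lambda^2$, so $\|v\|+\|p\|+\|\Delta w\|\le C\lambda$. On $[0,t_\lambda]$ it follows that $\|w\|\le C$, and that
\[
\|J\|_1\le C\bigl(1+\|w\|^{1/2}\|\Delta w\|^{1/2}\bigr)\le C\lambda^{1/2}.
\]
By \eqref{eq:fL1} and the energy inequality,
\[
\int_0^{t_\lambda}\|\ff\|_1\le C\bigl(t_\lambda\lambda^{1/2}\cE(0)\bigr)^{1/2}\le C\lambda^{3/4}.
\]
The mean of the momentum equation of the plate is
\[
\langle v\rangle'=-\gamma\langle w\rangle-\langle p\rangle-\tfrac12\langle|u|^2\rangle+\langle\ff\cdot e_d\rangle .
\]
The dynamic pressure has a favourable sign. For large $\lambda$ we therefore have $\langle v\rangle\le-\lambda+C\lambda^{3/4}\le-\frac23\lambda$ on $[0,t_\lambda]$. Then $\langle h(t_\lambda)\rangle\le-\frac13\langle h_0\rangle<0$, which contradicts $h>0$. The last two statements follow from Theorems~\ref{thm:weak} and~\ref{thm:strong}(b).
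\end{proof}

\section{Conclusion}

We have shown that the fully averaged poroelastic plate gives a well-posed moving boundary problem without any regularization. The plate creates no singularities of its own. A strong solution ends only when the plate touches the wall or, in three dimensions, when the velocity leaves the Serrin classes.

Our results concern periodic plates with a drained upper face. We have not treated clamped edges or continuation after contact. We also do not prove uniqueness of weak solutions whose data have finite energy only.

\appendix
\section{Supplemental material}\label{app}

We use the following standard facts. See \cite[Ch.~2]{BCD}, whose proofs apply on the torus.

The space $B^1$ is a Banach algebra contained in $C(\Gamma)$. Its elements are multipliers on $B^0$ and on $H^{1/2}$. Composition with a smooth function is a smooth map on $B^1$, with derivatives bounded on bounded sets. The embedding $B^{i+1}\subset B^i$ is compact. Finally,
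\begin{gather}
\|f_1f_2\|_{B^0}\le C_s\|f_1\|_{H^s}\|f_2\|_{H^{1-s}}\qquad(0<s<1),\label{eq:prod}\\
\|f\|_{B^1}^2\le C\|f\|_{H^{1/2}}\|f\|_{H^{3/2}},\qquad \|f\|_{B^0}^2\le C\|f\|_{B^{-1}}\|f\|_{B^1}.\label{eq:interp}
\end{gather}

We also need an endpoint commutator estimate of a familiar type, and we include its proof.

\begin{lem}\label{lem:comm}
If $\Gamma$ is two-dimensional, then $\sum_j\|[\Delta_j,\theta]v\|\le C\|\theta\|_{H^1}\|v\|$.
\end{lem}

\begin{proof}
Let $\theta_i=\Delta_i\theta$, $v_l=\Delta_lv$, $\alpha_i=2^i\|\theta_i\|$ and $\beta_l=\|v_l\|$. By Schur's test, it suffices to prove
\[
\sum_j\|[\Delta_j,\theta_i]v_l\|\ls2^{-|i-l|}\alpha_i\beta_l .
\]
If $i\le l-3$, only the terms with $|j-l|\le3$ are nonzero. The convolution kernel of $\Delta_j$ gives
\[
\|[\Delta_j,\theta_i]v_l\|\ls2^{-j}\|\nabla\theta_i\|_\infty\beta_l\ls2^{i-l}\alpha_i\beta_l .
\]
If $i\ge l-2$, we estimate the two halves of the commutator separately. Bernstein's inequality gives $\sum_j\|\theta_i\Delta_jv_l\|\ls\|\theta_i\|2^l\beta_l=2^{l-i}\alpha_i\beta_l$. The sum $\sum_j\|\Delta_j(\theta_iv_l)\|$ has the same bound. Indeed, for $i\ge l+3$ only the terms with $|j-i|\le3$ are nonzero. For $|i-l|\le2$ only those with $j\le i+5$ are nonzero, and $\|\Delta_j(\theta_iv_l)\|\ls2^j\|\theta_i\|\beta_l$.
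\end{proof}

\end{document}
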